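\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{{\bf R}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\cic}{C^{\infty}_c}

\title{Rellich inequalities for the polyharmonic operator\\ with arbitrary distance weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d$ denote the distance to the boundary. For every real $s\geq 1$ we show that an inequality $(-\Delta)^s\geq W(d)$, $W\geq0$, holds on all convex domains if and only if it holds on the half-line. For integer $s$, weak mean convexity is enough. This extends the logarithmic series improvement of the Hardy-Rellich inequality to real orders and to weakly mean convex domains, with sharp constants and an explicit scale. For the bilaplacian we also determine all weights that are valid on convex domains of given inradius. For the other orders we do so up to a factor polynomial in $s$.

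\medskip
\noindent {\bf AMS 2020 MSC:} 26D10 (35A23, 35J40, 35R11)\\
{\bf Keywords:} Hardy-Rellich inequality, fractional powers of the Laplacian, mean convexity, inradius, sharp constants
\end{abstract}

\section{Introduction}

Let $\Omega\subsetneq\R^N$ be a domain, let $d(x)=\dist(x,\partial\Omega)$ and set
\[
Q_s[u]=\int_{\R^N}|(-\Delta)^{s/2}u|^2dx\,,\qquad u\in\cic(\Omega).
\]
Owen \cite{O} proved that if $\Omega$ is convex and $m$ is a positive integer then $Q_m[u]\geq A(m)\int_\Omega u^2d^{-2m}dx$, with the sharp constant $A(m)=4^{-m}\prod_{k=1}^m(2k-1)^2$.

Since the work of Brezis and Marcus \cite{BM} on the case $m=1$, much attention has been paid to the terms that can be added to such inequalities. For $t\in(0,1]$ let $X_1(t)=(1-\log t)^{-1}$ and $X_i=X_1\circ X_{i-1}$. Barbatis \cite{B1} showed that for a convex domain of finite inradius $\sup_\Omega d$ there is some $D$ such that
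\begin{equation}
Q_m[u]\geq A(m)\int_\Omega\frac{u^2}{d^{2m}}dx+B(m)\sum_{i=1}^\infty\int_\Omega\frac{u^2}{d^{2m}}X_1^2(d/D)\cdots X_i^2(d/D)\,dx,
\label{bar}
\end{equation}
where $B(m)=A(m)\sum_{k=1}^m(2k-1)^{-2}$ is sharp. The cases $m=1,2$ go back to \cite{BFT,BT}. For $m=1$ it suffices that $\Omega$ be {\em weakly mean convex}, meaning that $\Delta d\leq0$ in $\Omega$ in the sense of distributions. Whether this suffices for $m\geq2$ is asked in \cite[Problem 3]{B2}. For the sharp leading term at orders below one, see \cite{BD,LS}.

Less is known about remainders that depend sharply on the inradius $R$. For $m=1$ the best $L^2$ remainder on convex domains is $\lambda_0^2R^{-2}\int u^2$, where $\lambda_0=0.94\ldots$ is the Lamb constant \cite{AW}. For $m=2$ one has \cite[Proposition 6.2.9]{BEL}
\begin{equation}
\int_\Omega(\Delta u)^2dx\geq\int_\Omega\Big(\frac{9}{16d^4}+\frac{\lambda_0^2}{4R^2d^2}+\frac{\lambda_0^4}{R^4}\Big)u^2dx .
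\label{bel}
\end{equation}

The purpose of this article is to extend (\ref{bar}) and, more generally, to find all {\em weights} (Borel functions $W\geq0$) for which
\begin{equation}
Q_s[u]\geq\int_\Omega W(d)\,u^2dx\,,\qquad u\in\cic(\Omega).
\label{W}
\end{equation}
We shall use the hypothesis
\begin{quote}
(H)\quad either $s\geq1$ is real and $\Omega$ is convex, or $s\geq1$ is an integer and $\Omega$ is weakly mean convex,
\end{quote}
and the following constants, which agree with the previous ones at the integers:
\[
A(s)=\frac{\Gamma(s+\frac12)^2}{\pi}\,,\qquad
B(s)=A(s)\sum_{k=0}^\infty\Big(\frac1{(2k+1)^2}-\frac1{(2k+2s+1)^2}\Big).
\]

\begin{theorem}\label{t1}
Assume {\rm (H)} and $\sup_\Omega d\leq R<\infty$. For every $D\geq e^{2\sqrt{B(s)/A(s)}}R$, and in particular for $D=10R$, there holds
\[
Q_s[u]\geq A(s)\int_\Omega\frac{u^2}{d^{2s}}dx+B(s)\sum_{i=1}^\infty\int_\Omega\frac{u^2}{d^{2s}}X_1^2(d/D)\cdots X_i^2(d/D)\,dx
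\]
for all $u\in\cic(\Omega)$.
\end{theorem}

This answers the question in \cite{B2}. It is one instance of a general principle.

\begin{theorem}\label{t2}
Let $s\geq1$. A weight $W$ satisfies (\ref{W}) on every $\Omega\subsetneq\R^N$ for which {\rm (H)} holds if and only if it satisfies (\ref{W}) on the half-line $(0,\infty)$.
\end{theorem}

Once the inradius is prescribed, the natural model is the interval $(0,2R)$. Its weights can exceed those of the half-line by a factor $4^{s-1}$, so Theorem \ref{t2} covers them only when $s=1$. For the bilaplacian we cover them by a different argument.

\begin{theorem}\label{t3}
Let $s=2$. A weight $W$ satisfies (\ref{W}) on every convex $\Omega\subset\R^N$ with $\sup_\Omega d\leq R$ if and only if it satisfies (\ref{W}) on the interval $(0,2R)$.
\end{theorem}

Thus, among convex domains in any dimension, the best $D/R$ in (\ref{bar}) for $m=2$ is that of the interval. The same is true of the best $\lambda$ for which $\frac9{16}d^{-4}+\lambda R^{-4}$ is a valid weight. As an explicit example we obtain
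\begin{equation}
\int_\Omega(\Delta u)^2dx\geq\frac9{16}\int_\Omega\Big(\frac1d+\frac1{2R-d}\Big)^4u^2dx .
\label{mob}
\end{equation}
This weight is at least $\frac9{16}d^{-4}+\frac98R^{-1}d^{-3}$, so it is pointwise larger than the one in (\ref{bel}). At $d=R$ it equals $9R^{-4}$, against less than $1.6R^{-4}$.

We expect Theorem \ref{t3} to hold for every $s\geq1$, but we have not proved this. What we prove is that the exponential loss can be reduced to a polynomial one.

\begin{theorem}\label{t4}
There is $c_N>0$, depending only on $N$, with the following property. If $s\geq1$ and $W$ satisfies (\ref{W}) on $(0,2R)$, then $c_Ns^{-3N}W$ satisfies (\ref{W}) on every convex $\Omega\subset\R^N$ with $\sup_\Omega d\leq R$.
\end{theorem}

Finally, each term in Theorem \ref{t1} is sharp. For integer $s$ this is due to \cite{B1}.

\begin{theorem}\label{t5}
Let $s\geq1$, $r\geq1$, $D\geq\sup_\Omega d$ and $X_i=X_i(d/D)$. Suppose that $\Omega$ coincides with a half-space near one of its boundary points, and that for some $C>0$, $\theta\in\R$ and all $u\in\cic(\Omega)$,
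\[
Q_s[u]\geq\int_\Omega\Big(A(s)+B(s)\sum_{i=1}^{r-1}X_1^2\cdots X_i^2+CX_1^2\cdots X_{r-1}^2X_r^\theta\Big)\frac{u^2}{d^{2s}}dx .
\]
Then {\rm (i)} $\theta\geq2$, and {\rm (ii)} $C\leq B(s)$ if $\theta=2$.
\end{theorem}

For the distance to a point, characterizations of weights by one-dimensional conditions were given by Ghoussoub and Moradifam \cite{GM}. For convex domains, our proof of Theorem \ref{t2} uses Davies' averaging over directions \cite{D}, as do \cite{O,B1,LS}; the new ingredient is Proposition \ref{p1}. For mean convex domains we apply the vector field method of \cite{BFT} to the partial derivatives of $u$. Such a reduction to first order was used for convex domains in \cite{BT,A}.

The one-dimensional results are collected in Section \ref{s2}. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s3}, Theorems \ref{t3} and \ref{t4} in Section \ref{s4}, and Theorem \ref{t5} in Section \ref{s5}.

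\section{One dimensional estimates}\label{s2}

Call a function $V\geq0$ {\em admissible} on $(0,L)$, $L\leq\infty$, if $Q_s[f]\geq\int Vf^2dt$ for all $f\in\cic(0,L)$. Boggio's formula, valid for all $s>0$ \cite{DG,AJS}, states that the operator defined by the closure of $Q_s$ on $\cic(-1,1)$ has the Green function
\[
\frac{|x-y|^{2s-1}}{4^s\Gamma(s)^2}\int_0^{(1-x^2)(1-y^2)/|x-y|^2}\frac{v^{s-1}}{\sqrt{1+v}}\,dv .
\]
Rescaling to $(0,L)$ and substituting $v=4z(z+\tau-t)/(\tau-t)^2$, we obtain the symmetric kernel
\begin{equation}
G_L(t,\tau)=\frac1{\Gamma(s)^2}\int_0^{t(1-\tau/L)}z^{s-1}(z+\tau-t)^{s-1}dz\,,\qquad 0<t\leq\tau<L .
\label{green}
\end{equation}
As $L\to\infty$ it increases to
\[
G_\infty(t,\tau)=\frac1{\Gamma(s)^2}\int_0^{\min(t,\tau)}(t-z)^{s-1}(\tau-z)^{s-1}dz .
\]
We use the same symbols for the integral operators. For bounded $V$,
\begin{equation}
V\mbox{ is admissible on }(0,L)\iff\|V^{1/2}G_LV^{1/2}\|_{L^2\to L^2}\leq1 .
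\label{bs}
\end{equation}
This is the Birman-Schwinger principle when $L<\infty$, and it follows by monotone convergence when $L=\infty$.

Suppose that (\ref{bs}) holds, that $\ell\leq L$ is finite and that $0<\theta<1$. The series $F=\sum_{k\geq0}(\theta VG_L)^k1$, with the operators restricted to $L^2(0,\ell)$, converges and has non-negative terms. It yields bounded functions on $(0,\ell)$ such that
\begin{equation}
\phi(t)=\int_0^\ell G_L(t,\tau)F(\tau)d\tau>0\,,\qquad F=1+\theta V\phi .
\label{super}
\end{equation}

\begin{prop}\label{p1}
Let $s\geq1$, let $W$ be admissible on $(0,\infty)$ and let $h$ be positive, concave and Lipschitz on a bounded interval $(0,L)$. Then $|h'|^{2s}W(h)$ is admissible on $(0,L)$.
\end{prop}
{\em Proof.} By truncation we may assume $W$ bounded. Put $E(t)=L^{1/2-s}t^s(L-t)^{s-1}/\Gamma(s)$. The integrand in (\ref{green}) is non-decreasing in $z$, and at the upper limit it equals $[t(L-t)\tau(L-\tau)/L^2]^{s-1}$. Hence for $t\leq\tau$,
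\begin{equation}
G_\infty(t,\tau)-G_L(t,\tau)\geq E(t)E(\tau)\,,\qquad G_L(t,\tau)\leq E(t)E(L-\tau).
\label{two}
\end{equation}
Let $0\leq\psi\in L^2(0,L)$ and $F=|h'|^sW(h)^{1/2}\psi$. Write $F(t)=F_1(t)+F_2(L-t)$, where the two terms live on $\{h'>0\}$ and $\{h'<0\}$ respectively. The first set lies to the left of the second, and $G_L$ is invariant under the reflection of $(0,L)$. So (\ref{two}) gives
\[
\langle G_LF,F\rangle\leq\langle G_\infty F_1,F_1\rangle+\langle G_\infty F_2,F_2\rangle-\Big(\int EF_1-\int EF_2\Big)^2 .
\]
By (\ref{bs}) and symmetry it remains to show that $\langle G_\infty F_1,F_1\rangle\leq\int_{\{h'>0\}}\psi^2$.

If $t,\tau\in\{h'>0\}$ and $z<\min(t,\tau)$, concavity gives $h'(t)(t-z)\leq h(t)-h(z)$, the same bound for $\tau$, and $h'(t)h'(\tau)\leq h'(z)^2$. Therefore
\begin{align*}
(h'(t)h'(\tau))^{s-\frac12}G_\infty(t,\tau)
&\leq\frac1{\Gamma(s)^2}\int_0^{\min(t,\tau)}\big[(h(t)-h(z))(h(\tau)-h(z))\big]^{s-1}h'(z)dz\\
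&\leq G_\infty(h(t),h(\tau)).
\end{align*}
Define $\tilde\psi(h(t))=\psi(t)h'(t)^{-1/2}$ for $t\in\{h'>0\}$, and $\tilde\psi=0$ elsewhere. Changing variables and using (\ref{bs}) for $W$, we conclude that
\[
\langle G_\infty F_1,F_1\rangle\leq\langle G_\infty W^{1/2}\tilde\psi,W^{1/2}\tilde\psi\rangle\leq\int\tilde\psi^2=\int_{\{h'>0\}}\psi^2 .
\]
\hfill $//$

\medskip
We next pass to the variable $l=\log t$. Let $s>0$ and $f(t)=t^{s-1/2}v(\log t)$ with $v\in\cic(\R)$. The Riemann-Liouville derivative of $f$ of order $s$ has Fourier transform $(i\xi)^s\hat f$ and is supported in $(0,\infty)$. Write it as $t^{-1/2}w(\log t)$, so that $Q_s[f]=\int w^2dl$. Since $f$ is its fractional integral, $v$ is the convolution of $w$ with $e^{-l/2}(1-e^{-l})^{s-1}1_{l>0}/\Gamma(s)$. The Fourier transform of this kernel is a Beta integral, and we get
\begin{equation}
Q_s[f]=\frac1{2\pi}\int_\R\Phi(\xi)|\hat v(\xi)|^2d\xi\,,\qquad\Phi(\xi)=\Big|\frac{\Gamma(s+\frac12+i\xi)}{\Gamma(\frac12+i\xi)}\Big|^2 .
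\label{mellin}
\end{equation}
Following \cite{BFT}, let $\eta_r=\sum_{i=1}^rX_1\cdots X_i$ and $\zeta_r=\sum_{i=1}^rX_1^2\cdots X_i^2$. Then
\begin{equation}
tX_i'=X_1\cdots X_{i-1}X_i^2\,,\qquad 2t\eta_r'=\eta_r^2+\zeta_r .
\label{diff}
\end{equation}

\begin{prop}\label{p2}
Let $s\geq1$, $A=A(s)$, $B=B(s)$ and $D\geq e^{2\sqrt{B/A}}R$. Then the weight $t^{-2s}\big(A+B\zeta_\infty(t/D)\big)1_{t\leq R}$ is admissible on $(0,\infty)$.
\end{prop}
{\em Proof.} Let $a_k=(k+\frac12)^{-2}$ and $b_k=(k+s+\frac12)^{-2}$, so that $b_k\leq a_{k+1}\leq4$. The product formula for $\Gamma$ gives
\begin{equation}
\frac{\Phi(\xi)}A=\prod_{k\geq0}\frac{1+a_k\xi^2}{1+b_k\xi^2}
=(1+4\xi^2)\prod_{k\geq0}\Big(1+\frac{(a_{k+1}-b_k)\xi^2}{1+b_k\xi^2}\Big).
\label{prod}
\end{equation}
This is at least $1+4\xi^2+\sum_k(a_{k+1}-b_k)\xi^2=1+4B\xi^2/A$. Hence $Q_s[f]\geq\int(Av^2+4Bv'^2)dl$.

Let $l_0=\log R$. Expanding $\int_{-\infty}^{l_0}(2v'+\eta_r(e^l/D)v)^2dl\geq0$ and using (\ref{diff}), we find
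\[
4\int_{-\infty}^{l_0}v'^2dl\geq\int_{-\infty}^{l_0}\zeta_r(e^l/D)v^2dl-2\eta_r(R/D)v(l_0)^2 .
\]
On the other hand $\int_{l_0}^\infty(Av^2+4Bv'^2)dl\geq2\sqrt{AB}\,v(l_0)^2$. It thus suffices to have $\eta_r(R/D)\leq\sqrt{A/B}$ for all $r$. This follows from the bound $\eta_r(e^{-y})\leq2/y$, $y>0$, which holds by induction: since $\log(1+y)\geq2y/(2+y)$,
\[
\eta_r(e^{-y})=\frac1{1+y}\Big(1+\eta_{r-1}\Big(\frac1{1+y}\Big)\Big)\leq\frac1{1+y}\Big(1+\frac2{\log(1+y)}\Big)\leq\frac2y .
\]
\hfill $//$

\medskip
The next lemma supplies the coefficients of the vector field used for Theorem \ref{t3}.

\begin{lemma}\label{l1}
Let $\phi\in C^{3,1}[0,R]$ satisfy $\phi''''\geq1$ a.e.\ and $\phi'(0)=\phi'''(0)=\phi(R)=\phi'(R)=0$. Then $\phi>0$ on $[0,R)$ and $\phi''$ has exactly one zero $t_0\in(0,R)$. Put $\beta=-\phi'/\phi$ and $\sigma=\phi''/\phi$. There exist functions $a,g,c\geq0$ on $[0,R)$ with the following properties.

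{\rm (i)} $a$ and $g$ are continuous and $0<a<1$ on $(0,R)$. The functions $a',g',c$ are Lipschitz on $[0,t_0)$ and locally Lipschitz on $[t_0,R)$, derivatives at $t_0$ being taken from the right.

{\rm (ii)} With $\gamma=c-a'$ and $b=\gamma\beta-2(1-a)\sigma$, the following quadratic forms are non-negative at each point of $[0,R)$:
\begin{align*}
P_1(x,z)&=\Big(\frac{\phi'''}\phi+(2a-1)\sigma\beta-a'\beta^2\Big)x^2+\big((a'+c)\beta-2a\sigma\big)xz+(2a\beta-c)z^2,\\
P_2(x,z)&=ax^2+(4a\beta-\gamma)xz+\Big((2a\beta)'+4a\beta^2-2\sigma-\frac{\gamma^2}{4(1-a)}\Big)z^2,\\
P_3(x,z)&=2ax^2+(c+a'+2g)xz+(g'+b)z^2 .
\end{align*}
\end{lemma}
{\em Proof.} The function $\phi'''$ is positive and increasing on $(0,R]$. So $\phi'$ is strictly convex, hence negative on $(0,R)$, and the first assertions follow. On $(0,R)$ put
\[
\mu=\frac\sigma{\beta^2}\,,\qquad\omega=\frac{\phi'''}{\phi\beta^3}\geq0\,,\qquad c=\beta\hat c\,,\qquad g=\beta\hat g,
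\]
and let a dot denote $\beta^{-1}d/dt$. Then $\dot\beta=(1-\mu)\beta$ and $\dot\mu=\omega-\mu+2\mu^2$. Computing discriminants, we see that (ii) follows from $\hat c<2a$ together with
\begin{align}
4\big(\omega+(2a-1)\mu-\dot a\big)(2a-\hat c)&\geq(\dot a+\hat c-2a\mu)^2,\label{c1}\\
2a(1-\mu)+2\hat c-2\mu&\geq\frac{(\hat c-\dot a)^2}{4a(1-a)},\label{c2}\\
\dot{\hat g}+(1-\mu)\hat g+\hat c-\dot a-2(1-a)\mu&\geq\frac{(\hat c+\dot a+2\hat g)^2}{8a}.\label{c3}
\end{align}
The point $t=0$ is then covered by continuity. To bound $\omega$ we shall use
\begin{equation}
\phi'^2(1-2\mu)=\phi'^2-2\phi\phi''=2\int_t^R\phi\phi'''\geq2\phi'''(t)\int_t^R\phi .
\label{om}
\end{equation}

{\em The interval $[t_0,R)$.} Here $\phi$ is convex and lies above its tangents, so $\int_t^R\phi\geq\phi/(2\beta)$. By (\ref{om}), $0\leq\mu\leq\frac12$ and $\omega\leq1-2\mu$. We choose
\[
a=\frac{1+2\mu}3\,,\qquad\hat c=\frac{4\mu}3\,,\qquad\hat g=\mu .
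\]
Then $2a-\hat c=\frac23$, and (\ref{c1}) reads $2(\omega+\mu)\geq\omega^2$, which is true.

The left side of (\ref{c2}) is at least $\frac23$. Its right side is at most $\frac12$, because $4a(1-a)\geq\frac89$ and $|\hat c-\dot a|=\frac23|3\mu-2\mu^2-\omega|\leq\frac23$.

Inequality (\ref{c3}) reads $2(1+2\mu)(\omega+2\mu+3\mu^2)\geq(\omega+4\mu+2\mu^2)^2$. The difference of the two sides is
\[
\omega(2-4\mu-\omega)+2\mu(2-2\mu\omega-\mu-2\mu^2-2\mu^3),
\]
which is non-negative since $2\mu\omega\leq\frac14$ and $\mu+2\mu^2+2\mu^3\leq\frac54$.

\smallskip
{\em The interval $(0,t_0)$.} Here $\mu<0$. Put
\[
y=\frac1{1-2\mu}\in(0,1)\,,\qquad q=2y^2\omega\,,\qquad n=1+2y\,,\qquad p=1-y,
\]
so that $\mu=-p/(2y)$ and $\dot y=p+q$. Since $\phi'''\geq0$, we have $\phi(t+z)\geq\phi(t)(1-\beta z+\mu\beta^2z^2/2)$ for $0\leq z\leq R-t$. This concave parabola vanishes at $\beta z=T:=2\sqrt y/(1+\sqrt y)$. Hence $\int_t^R\phi\geq T\phi/(2\beta)$, and (\ref{om}) gives
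\[
0\leq q\leq y+\sqrt y\leq q_*:=\frac{1+3y}2 .
\]
We choose
\[
a=\frac yn\,,\qquad\hat c=\frac{2yq}{n^2}\,,\qquad\hat g=0 .
\]
Then $\dot a=(p+q)/n^2$ and $2a-\hat c=2y(n-q)/n^2>0$.

The left side of (\ref{c2}) is at least $(1+2y-y^2)/(yn)$. Since $|\hat c-\dot a|\leq2/n^2$, its right side is at most $1/(y(1+y)n^2)$. So (\ref{c2}) holds.

Inequalities (\ref{c1}) and (\ref{c3}) become, respectively,
\begin{align*}
4(n-q)\big(py+q(n^2-2y^2)\big)&\geq y\,(nq+2-2y^2)^2,\\
8n\big(n(1-y^2)+y(2y-1)q-py\big)&\geq(nq+p)^2 .
\end{align*}
In each, the difference of the two sides is concave in $q$, so it is enough to check $q=0$ and $q=q_*$. At $q=0$ they reduce to $n\geq(1-y^2)(1+y)$ and $8n(n(1+y)-y)\geq p$, both of which are true. At $q=q_*$ we have
\[
nq+2-2y^2=\tfrac12(5+5y+2y^2)\leq3(1+y)\,,\qquad nq+p=\tfrac12(3+3y+6y^2)\leq2n .
\]
The first inequality then follows from
\[
(1+3y)(1+4y+2y^2)-9y(1+y)=1-2y+5y^2+6y^3\geq0 .
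\]
The left side of the second equals $4n\big(n+(1-y)(1-y^2)+y^3\big)\geq4n^2$.

\smallskip
At $t_0$ both choices give $a=\frac13$ and $g=0$. Regularity up to $t=0$ follows from $y=\phi'^2/(\phi'^2-2\phi\phi'')$ and $\beta q=2y\phi\phi'''/(\phi'^2-2\phi\phi'')$, where the denominator is positive on $[0,R)$. This proves (i). \hfill $//$

\section{Higher dimensions}\label{s3}

{\em Proof of Theorem \ref{t2}.} For necessity, take a half-space and $u=f(x_1)\chi(\epsilon x')$, and let $\epsilon\to0$. For sufficiency we may assume that $W$ is bounded.

Suppose first that $\Omega$ is convex, so that $d$ is concave. Fix $\omega\in S^{N-1}$. On each line parallel to $\omega$ we apply Proposition \ref{p1}, with $h$ the restriction of $d$ to a bounded interval in $\Omega$ that carries the restriction of $u$. Integration over the lines gives
\[
(2\pi)^{-N}\int_{\R^N}|\omega\cdot\xi|^{2s}|\hat u(\xi)|^2d\xi\geq\int_\Omega|\omega\cdot\nabla d|^{2s}W(d)u^2dx .
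\]
The integral of $|\omega\cdot\xi|^{2s}$ over $S^{N-1}$ is a constant multiple of $|\xi|^{2s}$, and $|\nabla d|=1$ a.e. Integrating in $\omega$ we therefore obtain (\ref{W}).

Now let $s=m$ be an integer and $\Delta d\leq0$. Take $\ell$ larger than the maximum of $d$ on ${\rm supp}\,u$, and let $\phi,F$ be given by (\ref{super}) with $V=W$ and $L=\infty$. Put $\psi_0=F$ and $\psi_j(t)=\int_t^\ell\psi_{j-1}$. Then $\phi^{(m)}=\psi_m$, and $\phi^{(j)}(0)=0$ for $j<m$. So the functions
\[
a_j=\psi_j/\phi^{(j)}\quad(0\leq j\leq m)\,,\qquad k_j=\psi_j/\phi^{(j-1)}\quad(1\leq j\leq m)
\]
are positive on $(0,\ell)$. They satisfy $a_m=1$, $a_0\geq\theta W$ and $-k_j'=a_{j-1}+k_j^2/a_j$.

If $v$ is smooth and supported in ${\rm supp}\,u$, then $\int\nabla d\cdot\nabla(k_j(d)v^2)dx\geq0$. With all coefficients evaluated at $d$, this gives
\[
\int\Big(a_{j-1}+\frac{k_j^2}{a_j}\Big)v^2dx\leq2\int k_j|v||\nabla v|dx\leq\int\frac{k_j^2}{a_j}v^2dx+\int a_j|\nabla v|^2dx .
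\]
Summing over the components $v$ of the tensor $\nabla^{j-1}u$, we get $\int a_j|\nabla^ju|^2\geq\int a_{j-1}|\nabla^{j-1}u|^2$. Hence $Q_m[u]=\int|\nabla^mu|^2\geq\theta\int W(d)u^2$, and we let $\theta\to1$. \hfill $//$

\medskip
{\em Proof of Theorem \ref{t1}.} Apply Theorem \ref{t2} to the weight of Proposition \ref{p2}. The value $D=10R$ is allowed because $B/A<\pi^2/8$ and $e^{\pi/\sqrt2}<10$. \hfill $//$

\medskip
{\bf Remark.} For $s>\frac12$, (\ref{green}) gives $2G_2(1,1)=4^{1-s}G_\infty(1,1)$. By (\ref{bs}), as $\epsilon\to0$ the best constant for $W=1_{(1-\epsilon,1)}$ on $\Omega=(0,2)$ is asymptotically $4^{s-1}$ times the one on the half-line. This is the factor mentioned in the introduction. It also shows that Theorem \ref{t2} fails for $\frac12<s<1$.

\section{Domains of given inradius}\label{s4}

Let $\Omega$ be convex with $\sup_\Omega d\leq R$ and let ${\cal C}$ be a unit cube. The level sets of $d$ bound convex sets, so their area inside ${\cal C}$ is at most $2N$. The coarea formula gives
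\begin{equation}
\int_{{\cal C}\cap\Omega}|V(d)|\,dx\leq2N\int_0^R|V|\,dt .
\label{coarea}
\end{equation}
Let $\Omega_k$ be bounded convex polytopes increasing to $\Omega$. Their distance functions $d_k\leq R$ converge to $d$ uniformly on ${\rm supp}\,u$. So $\int W(d_k)u^2\to\int W(d)u^2$ for continuous $W$, and then by (\ref{coarea}) for every bounded $W$. In proving (\ref{W}) we may therefore assume that $W$ is bounded and that
\[
\Omega=\{x:\ \nu_j\cdot x<H_j,\ 1\leq j\leq J\}
\]
is a bounded polytope, with distinct unit normals $\nu_j$.

\medskip
{\em Proof of Theorem \ref{t3}.} Necessity follows as in Theorem \ref{t2}, using a slab. For sufficiency fix $\theta\in(0,1)$. After a translation, (\ref{super}) provides an even function $\phi>0$ on $(-R,R)$ with
\[
\phi''''=1+\theta W(R-|t|)\phi\,,\qquad\phi(\pm R)=\phi'(\pm R)=0 .
\]
Lemma \ref{l1} applies to $\phi$. Below, all functions from that lemma are evaluated at $t=R-d(x)$.

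Divide $\Omega$ into the cells $\Omega^j=\{d(x)=H_j-\nu_j\cdot x\}$. In a fixed cell $\nabla t=\nu:=\nu_j$, and we denote $\partial_\nu$ by a prime. Let $M$ be the Hessian of $u$ in the variables orthogonal to $\nu$, and put
\[
h=\nabla u-u'\nu\,,\qquad\tau={\rm tr}\,M\,,\qquad w=u'+\beta u\,,\qquad Z=u''-\sigma u .
\]
With $S=P_1(u,w)+g|h|^2\geq0$ and $U=\Delta u\nabla u-(\nabla^2u)\nabla u$, define
\begin{equation}
Y=S\nu+(cu'+bu)\nabla u+(1-a)U .
\label{Y1}
\end{equation}
Since $u'=w-\beta u$ and $\sigma'=\phi'''/\phi+\sigma\beta$, this can be rewritten as
\begin{equation}
Y=(T+g|h|^2)\nu+(cu'+bu)h+(1-a)U\,,\qquad T=\sigma'u^2-2\sigma uw+2a\beta w^2 .
\label{Y2}
\end{equation}
Using $w'=Z+\beta w$ and $\phi''''/\phi=\sigma''-2\beta\sigma'+\sigma^2$, we compute
\begin{align*}
u''^2-\frac{\phi''''}\phi u^2+T'&=Z^2+4a\beta Zw+\big((2a\beta)'+4a\beta^2-2\sigma\big)w^2,\\
\dv\big((cu'+bu)h\big)&=c\,h\cdot h'+b|h|^2+(cu'+bu)\tau,\\
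\dv\big((1-a)U\big)&=(1-a)\big(\tau^2+2\tau u''-|M|^2-2|h'|^2\big)-a'(\tau u'-h\cdot h').
\end{align*}
The terms linear in $\tau$ add up to $\tau\,(2(1-a)Z+\gamma w)$. As $|\nabla^2u|^2=u''^2+2|h'|^2+|M|^2$, we obtain, a.e.\ in the cell,
\begin{align}
|\nabla^2u|^2-\frac{\phi''''}\phi u^2+\dv Y={}&a|M|^2+(1-a)\Big(\tau+Z+\frac{\gamma w}{2(1-a)}\Big)^2\nonumber\\
&+P_2(Z,w)+\sum_{i=1}^NP_3(h_i',h_i)\ \geq\ 0 .
\label{sos}
\end{align}

We now apply the divergence theorem in each cell. By (\ref{Y2}), $Y\cdot\nu$ is continuous across the hyperplane $t=t_0$, so this hyperplane contributes nothing inside a cell. Nor does $\partial\Omega$ contribute. On a face common to $\Omega^j$ and $\Omega^k$, the outer normal of $\Omega^j$ is a negative multiple of $\nu_j-\nu_k$, and (\ref{Y1}) gives
\[
(Y_j-Y_k)\cdot(\nu_j-\nu_k)=(S_j+S_k)(1-\nu_j\cdot\nu_k)+c\,\big(\nabla u\cdot(\nu_j-\nu_k)\big)^2\geq0 .
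\]
(If the face is contained in $\{t=t_0\}$, both cells lie in $\{t\geq t_0\}$, so the coefficients again have the same limits from the two sides.) Hence $\sum_j\int_{\Omega^j}\dv Y\leq0$, and (\ref{sos}) yields
\[
\int_\Omega(\Delta u)^2dx=\int_\Omega|\nabla^2u|^2dx\geq\int_\Omega\frac{\phi''''}\phi u^2dx\geq\theta\int_\Omega W(d)u^2dx .
\]
It remains to let $\theta\to1$. \hfill $//$

\medskip
To deduce (\ref{mob}), let $f\in\cic(0,1)$ and $v(z)=(1+z)^3f(z/(1+z))$. Then $v''''(z)=(1+z)^{-5}f''''(z/(1+z))$, so that
\[
\int_0^1f''^2dt=\int_0^\infty v''^2dz\geq\frac9{16}\int_0^\infty\frac{v^2}{z^4}dz=\frac9{16}\int_0^1\frac{f^2}{t^4(1-t)^4}dt .
\]
After rescaling, this is (\ref{mob}) on $(0,2R)$, and Theorem \ref{t3} applies.

\medskip
For Theorem \ref{t4} we need a pointwise bound. We obtain it by restricting $\hat u(\xi)=\int e^{-i\xi\cdot x}u\,dx$ to analytic discs, in the spirit of Poletsky's method \cite{P}. The discs come from an equilibrium problem of Stieltjes type. From now on $R=1$, $\rho(t)=t(1-t/2)$, and $C$ denotes constants depending only on $N$.

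\begin{lemma}\label{l2}
Let $\Omega$ be a polytope as above, $s\geq N+1$, $u\in\cic(\Omega)$ and $M=\sup_{\R^N}|\xi|^s|\hat u(\xi)|$. Then, with $\rho=\rho(d(x))$,
\[
|u(x)|\leq CM\Big(\frac{e\rho}s\Big)^s\Big(\frac{\sqrt s}\rho\Big)^N,\qquad x\in\Omega .
\]
\end{lemma}
{\em Proof.} We may take $x=0$ and $d=d(0)=H_1$. Linear programming duality for the largest inscribed ball gives $p_j\geq0$ with $\sum p_j=1$, $\sum p_j\nu_j=0$ and $\sum p_jH_j\leq1$. Put
\[
T=s/\rho\,,\qquad a=T(1-d)\,,\qquad\alpha_j=a\delta_{j1}+\tfrac12Td^2p_j\,,\qquad K=\sum\alpha_j .
\]
Then
\[
\sum\alpha_j\nu_j=a\nu_1\,,\qquad\sum\alpha_jH_j\leq s\,,\qquad K+\sqrt{K^2-a^2}=T .
\]
Below we keep only the indices with $\alpha_j>0$; there are at least two.

Fix $\xi\in\R^N$. Put $\tau_0=a\,\xi\cdot\nu_1/K$, $\lambda_j=\alpha_j(\xi\cdot\nu_j-\tau_0)$ and $\gamma_{jk}=\alpha_j\alpha_k(1-\nu_j\cdot\nu_k)$. Thus $\sum\lambda_j=0$, and $\gamma_{jk}>0$ for $j\neq k$. Consider the function
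\[
\sum_j\lambda_j\theta_j+2\sum_{j<k}\gamma_{jk}\log\sin\frac{\theta_k-\theta_j}2
\]
on strictly increasing sequences $(\theta_j)$ with $\max\theta_j-\min\theta_j<2\pi$. It is invariant under a common shift and tends to $-\infty$ at the boundary, so it attains a maximum. At a maximum point,
\begin{equation}
\lambda_j=\sum_{k\neq j}\gamma_{jk}\cot\frac{\theta_k-\theta_j}2\quad\mbox{for all }j.
\label{equil}
\end{equation}
On the unit disc define
\[
c_j(z)=i\,\frac{e^{i\theta_j}+z}{e^{i\theta_j}-z}\,,\qquad w(z)=\xi+\sum\alpha_jc_j(z)\nu_j\,,\qquad\tau(z)=\tau_0+\sum\alpha_jc_j(z).
\]
Each $c_j$ has positive imaginary part, is real on the unit circle, and satisfies $c_j(0)=i$. Moreover $c_jc_k=-1+(c_j-c_k)\cot\frac{\theta_k-\theta_j}2$ for $j\neq k$. By (\ref{equil}), the function
\[
w\cdot w-\tau^2=|\xi|^2-\tau_0^2+2\sum_j\lambda_jc_j-\sum_{j\neq k}\gamma_{jk}c_jc_k
\]
is therefore constant. Its value at $z=0$ is $\kappa^2$, where
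\[
\kappa:=\sqrt{|\xi|^2-\tau_0^2+K^2-a^2}\geq\sqrt{K^2-a^2}.
\]
On the circle $w$ is thus real, with $|w|=|\tau+i\kappa|$.

The function $F=\hat u(w)\exp(i\sum\alpha_jH_jc_j)$ is holomorphic and bounded by $\|u\|_{L^1}$, since $\nu_j\cdot x\leq H_j$ on $\Omega$. On the circle $|F|\leq M|\tau+i\kappa|^{-s}$ a.e. The function $\tau+i\kappa$ has positive imaginary part and so is outer. Hence the same bound holds at $z=0$. There
\[
|\tau(0)+i\kappa|^2=\tau_0^2+(K+\kappa)^2\geq|\xi|^2+T^2,
\]
and consequently $|\hat u(\xi+ia\nu_1)|\leq Me^s(|\xi|^2+T^2)^{-s/2}$. Finally,
\[
|u(0)|=(2\pi)^{-N}\Big|\int_{\R^N}\hat u(\xi+ia\nu_1)d\xi\Big|\leq CMe^sT^{N-s}s^{-N/2}.
\]
\hfill $//$

\medskip
{\em Proof of Theorem \ref{t4}.} By (\ref{green}), $G_2\geq(1-\epsilon/2)^{2s-1}G_\infty$ on $(0,\epsilon)^2$ for $0<\epsilon\leq1$. So (\ref{bs}) and Theorem \ref{t2} give
\[
(1-\epsilon/2)^{2s-1}\int_{\{d\leq\epsilon\}}W(d)u^2dx\leq Q_s[u].
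\]
For $s<N+1$ we take $\epsilon=1$ and are done. For $s\geq N+1$ we take $\epsilon=1/s$, for which the factor is at least $1/e$. It remains to estimate the integral over $\{d>1/s\}$.

Fix a real Schwartz function $\chi$ with $\chi\geq1$ on $[0,1]^N$ and $\hat\chi$ supported in the unit ball. For $k\in{\bf Z}^N$ let $u_k=\chi(\cdot-k)u$, $M_k=\sup|\xi|^s|\hat u_k|$, and
\[
U_k(\xi)=e^{ik\cdot\xi}\hat u_k(\xi)=(2\pi)^{-N}\int\hat\chi(\xi-\xi')\hat u(\xi')e^{ik\cdot\xi'}d\xi' .
\]
Parseval's identity for Fourier series gives $\sum_k|\partial^\alpha U_k(\xi)|^2\leq C\int_{|\xi'-\xi|<1}|\hat u|^2d\xi'$ for $|\alpha|\leq N$. By the Sobolev inequality on unit balls, and then Minkowski's inequality,
\begin{align*}
\sum_kM_k^2&\leq C\sum_k\sum_{|\alpha|\leq N}\int(|\xi|+1)^{2s}|\partial^\alpha U_k|^2d\xi\leq C\int(|\xi|+2)^{2s}|\hat u|^2d\xi\\
&\leq C\big(Q_s[u]^{1/2s}+2\|u\|_2^{1/s}\big)^{2s}\leq CQ_s[u].
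\end{align*}
The last step uses $Q_s[u]\geq A(s)\|u\|_2^2$, from Theorem \ref{t1}, and $A(s)^{1/2s}\geq s/C$.

Where $d>1/s$ we have $\rho(d)\geq1/(2s)$. We apply Lemma \ref{l2} to $u_k$ on the cube $k+[0,1]^N$, use (\ref{coarea}) and sum over $k$. This gives
\[
\int_{\{d>1/s\}}W(d)u^2dx\leq Cs^{3N}\Big(\frac es\Big)^{2s}Q_s[u]\int_0^1W\rho^{2s}dt .
\]
The Fourier transform of $f=\rho^s1_{(0,2)}$ has modulus $\sqrt{2\pi}\,\Gamma(s+1)|\xi|^{-s-1/2}|J_{s+1/2}(|\xi|)|$. Since $\int_0^\infty J_\nu^2\,d\xi/\xi=1/(2\nu)$, we have $Q_s[f]=2\Gamma(s+1)^2/(2s+1)$. By dilation and mollification $f$ is an $H^s$ limit of functions in $\cic(0,2)$. The hypothesis on $W$ and Stirling's formula then give $\int_0^1W\rho^{2s}dt\leq C(s/e)^{2s}$, which completes the proof. \hfill $//$

\section{Optimality of the constants}\label{s5}

{\em Proof of Theorem \ref{t5}.} We may assume that $D=1$ and that $\Omega=\{x_1>0\}$ near the origin. Fix $0\neq g\in\cic(1,\infty)$ and a smooth function $\chi(x')$ of small support with $\|\chi\|_2=1$. With $t=e^l$, $X_i=X_i(t)$ and $\Pi=X_1\cdots X_{r-1}$, set
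\[
v(l)=\Pi^{-1/2}g(\epsilon/X_r)\,,\qquad f(t)=t^{s-1/2}v(\log t)\,,\qquad u=f(x_1)\chi(x').
\]
On the support of $v$ we have $X_1\leq X_r\leq\epsilon$, hence $l\leq1-1/\epsilon$. For small $\epsilon$, therefore, $u\in\cic(\Omega)$ and $d=x_1$ on its support. From (\ref{diff}) and $\Pi\geq cX_1^{3/2}$ we get $|v^{(j)}|\leq c_jX_1^{j-3/4}$, uniformly in $\epsilon$. Consequently
\begin{equation}
\int|v^{(j)}|^2dl=O(\epsilon^{3/2})\quad(j\geq2)\,,\qquad\int e^{2l}|v^{(j)}|^2dl=o(\epsilon)\quad(j\geq0).
\label{err}
\end{equation}

Since $|\xi|^{2s}\leq|\xi_1|^{2s}+c(|\xi_1|^{2s-2}|\xi'|^2+|\xi'|^{2s})$, we have
\[
Q_s[u]\leq Q_s[f]+c\big(Q_{s-1}[f]+\|f\|_2^2\big)=Q_s[f]+o(\epsilon).
\]
Here we used (\ref{err}) and, for $s>1$, formula (\ref{mellin}) with $s-1$ and $e^lv$ in place of $s$ and $v$. By (\ref{prod}) and Stirling's formula, $\Phi(\xi)\leq A+4B\xi^2+c(\xi^4+\xi^{2k})$ for any integer $k\geq\max(s,2)$. So
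\[
Q_s[u]\leq\int(Av^2+4Bv'^2)dl+o(\epsilon).
\]

We now use (\ref{diff}) and the variable $y=\epsilon/X_r$, for which $dy=-\epsilon\Pi\,dl$. We find
\begin{align*}
\int(4v'^2-\zeta_{r-1}v^2)dl&=\int(2v'+\eta_{r-1}v)^2dl=4\epsilon\int g'^2dy,\\
\int\Pi^2X_r^\theta v^2dl&=\epsilon^{\theta-1}\int g^2y^{-\theta}dy .
\end{align*}
The assumed inequality thus implies
\[
C\epsilon^{\theta-2}\int g^2y^{-\theta}dy\leq4B\int g'^2dy+o(1)\,,\qquad\epsilon\to0 .
\]
This forces $\theta\geq2$. If $\theta=2$ it gives $C\leq B$, because the infimum of $\int g'^2/\int g^2y^{-2}$ over $\cic(1,\infty)$ is $\frac14$. \hfill $//$

\end{document}
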